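\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Extremal conformal metrics on the circle]{A Direct Approach to Extremal Conformal Metrics on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four sharp inequalities of Ni and Zhu for
conformal metrics on $S^1$, including the general Blaschke-Santal\'o
inequality, with all cases of equality. The tools are Parseval's identity,
the intermediate value theorem and the convexity of negative powers. The
inequality for the symmetric $Q$-curvature is obtained with its best constant
and without an orthogonality condition.
\end{abstract}

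\maketitle

\section{Introduction}

The long time behaviour of a conformal curvature flow is often controlled by a
sharp inequality between total curvature and volume. Ni and Zhu \cite{NZ1}
established four such inequalities on the circle, and applied them to the
affine flow and its relatives in \cite{NZ2,NZ3}. Their proofs rest on
minimizing sequences and conformal transformations. In this paper we shall
derive all four directly from one linear inequality on a half circle.

Recall the setting of \cite{NZ1}. Let $g_s=d\theta\otimes d\theta$ be the
standard metric on $S^1={\bf R}/2\pi{\bf Z}$. For $a>0$, the {\it $a$-scalar
curvature} of $g=u^{-4}g_s$ is $u^3(au''+u)$. The length of $g$ is
$\int_0^{2\pi}u^{-2}d\theta$ and its total curvature is
$\int_0^{2\pi}(u^2-au'^2)d\theta$. The case $a=1$ is that of the affine
curvature. Here the extremals come from the family $\mathcal E$ of functions
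\begin{equation}\label{ell}
h(\theta)=\sqrt{\lambda^2\cos^2(\theta-\alpha)+\lambda^{-2}\sin^2(\theta-\alpha)},
\qquad \lambda>0,\ \alpha\in[0,2\pi),
\end{equation}
which are the support functions of the centered ellipses of area $\pi$.

\begin{theorem}[General Blaschke-Santal\'o inequality]\label{thm1}
Let $u\in H^1(S^1)$ be positive, and assume that
\begin{equation}\label{orth}
\int_0^{2\pi}\frac{\cos(\theta+\gamma)}{u^3}\,d\theta=0
\quad\mbox{for every }\gamma.
\end{equation}
Then
$$
\int_0^{2\pi}(u'^2-u^2)\,d\theta\int_0^{2\pi}u^{-2}d\theta\ge-4\pi^2 .
$$
Equality occurs exactly when $u=ch$ with $c>0$ and $h\in\mathcal E$.
\end{theorem}

The case $a=4$ corresponds to the one dimensional Yamabe flow.

\begin{theorem}\label{thm2}
Every positive $u\in H^1(S^1)$ satisfies
$$
\int_0^{2\pi}\Big(u'^2-\frac14u^2\Big)d\theta\int_0^{2\pi}u^{-2}d\theta\ge-\pi^2 .
$$
Equality occurs exactly when $u(\theta)=ch(\theta/2)$ with $c>0$ and
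$h\in\mathcal E$.
\end{theorem}

For the fourth order flows one writes $g=u^{-4/3}g_s$. The {\it symmetric
$Q$-curvature} of $g$ is $\frac19u^{5/3}Pu$, where
$$
P=\partial_\theta^4+10\,\partial_\theta^2+9=(\partial_\theta^2+1)(\partial_\theta^2+9).
$$

\begin{theorem}\label{thm3}
Every positive $u\in H^2(S^1)$ satisfies
$$
\int_0^{2\pi}(u''^2-10u'^2+9u^2)\,d\theta
\left(\int_0^{2\pi}u^{-2/3}d\theta\right)^3\ge144\pi^4 .
$$
Equality occurs exactly when $u=ch^3$ with $c>0$ and $h\in\mathcal E$. For
these functions the symmetric $Q$-curvature of $u^{-4/3}g_s$ is constant, and
\begin{equation}\label{orth3}
\int_0^{2\pi}\frac{\cos^3(\theta+\gamma)}{u^{5/3}}\,d\theta=0
\quad\mbox{for every }\gamma.
\end{equation}
\end{theorem}

Theorem 3 of \cite{NZ1} assumes (\ref{orth3}) and gives an unspecified positive
constant. The value $144\pi^4$ and the form of the extremals were conjectured
there and proved in \cite{NZ3}, again under (\ref{orth3}). Theorem \ref{thm3}
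contains both results and shows that this assumption can be dropped.

The last inequality concerns the {\it $Q$-curvature}
$\frac19u^{5/3}(16u''''+40u''+9u)$.

\begin{theorem}\label{thm4}
Every positive $u\in H^2(S^1)$ satisfies
$$
\int_0^{2\pi}\Big(u''^2-\frac52u'^2+\frac9{16}u^2\Big)d\theta
\left(\int_0^{2\pi}u^{-2/3}d\theta\right)^3\ge9\pi^4 .
$$
Equality occurs exactly when $u(\theta)=ch^3(\theta/2)$ with $c>0$ and
$h\in\mathcal E$.
\end{theorem}

Theorems \ref{thm2} and \ref{thm4} are the $\pi$-periodic cases of Theorems
\ref{thm1} and \ref{thm3}. For these two we use the fact that the quadratic
forms involved are nonnegative on functions whose boundary data at $0$ and
$\pi$ are opposite. In Theorem \ref{thm1} we produce such data by adding a
multiple of $\sin\theta$ to $u$ and attaching a phase. In Theorem \ref{thm3} we
produce them by subtracting an extremal function. In both cases the tangent
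line inequality for a negative power finishes the proof.

Several other proofs are known. Theorem \ref{thm1} was approached through
maximizing sequences by Chen, Howard, Lutwak, Yang and Zhang \cite{CHLYZ}; see
\cite{NZ1} for a comment on that argument, and for the remark that the theorem
also follows from Proposition A.5 of Ai, Chou and Wei \cite{ACW}. Theorem
\ref{thm2} goes back to Exner, Harrell and Loss \cite{EHL} and to \cite{ACW},
and has a heat flow proof in \cite{DELL}. Theorem \ref{thm4} was also proved by
Hang \cite{H}, and was extended by Frank, K\"onig and Tang \cite{FKT}. The
shortest earlier proof of it that we know is due to Gong, Yang and Zhang
\cite{GYZ}. It uses conformal invariance and a center of mass normalization.
The proof of the sharp form of Theorem \ref{thm3} in \cite{NZ3} combines the
existence theorem of \cite{NZ1}, an analysis of the Euler-Lagrange equation and
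the classification theorem of Li \cite{Li}. The arguments below need no
compactness, rearrangement, conformal invariance, degree theory or
classification theorem.

Some of our ingredients are borrowed. Regarding $u$ as the modulus of a plane
curve is an idea of Benguria and Loss \cite{BL}, and the phase with derivative
$u^{-2}$ appears in \cite{DELL}. Bernstein and Mettler \cite[Section 4]{BM}
apply Wirtinger's inequality to such a curve in the antipodally symmetric case.
Their argument is in essence the one we obtain for Theorem \ref{thm2}, for which
we claim no novelty. Antipodal points at which a phase advances by $\pi$ are
used by Linde \cite{Lin} and in \cite{BM}. Bisecting a volume by a hyperplane is
familiar from the proof of the Blaschke-Santal\'o inequality by Meyer and Pajor
\cite{MP}. The normalization $u(0)=u(\pi)$ is used in \cite{NZ1}, and the
variational meaning of (\ref{orth}) in \cite{CHLYZ}. Nonnegativity of the energy
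of functions vanishing at a point serves to obtain compactness in
\cite{HY,H,NZ1}. What we have not found in the literature is the reduction of
the nonsymmetric case of Theorem \ref{thm1} to Wirtinger's inequality by Lemma
\ref{bal}, and the proof of the fourth order inequalities by matching an
extremal to boundary data.

The paper is arranged as follows. Section 2 collects the identities satisfied
by the functions (\ref{ell}), and Section 3 contains the linear inequality.
Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorems
\ref{thm3} and \ref{thm4} in Section 5. From now on, an integral without limits
is taken over $[0,2\pi]$ with respect to $d\theta$.

\section{The Extremal Functions}

For $p>0$ and $s\in{\bf R}$, put
$$
z_{p,s}(\theta)=p\cos\theta+\Big(s+\frac ip\Big)\sin\theta,\qquad h_{p,s}=|z_{p,s}| .
$$
Then $h_{p,s}^2$ is the restriction to the unit circle of $(px+sy)^2+y^2/p^2$.
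By completing the square, we see that these are all the positive definite
quadratic forms of determinant one. Diagonalizing them gives
$$
\mathcal E=\{h_{p,s}:p>0,\ s\in{\bf R}\}.
$$
Each $h_{p,s}$ is smooth, positive and $\pi$-periodic, with
\begin{equation}\label{jet}
h_{p,s}(0)=p,\qquad h_{p,s}'(0)=s .
\end{equation}

\begin{lemma}\label{id}
Every $h\in\mathcal E$ satisfies
$$
\int h^{-2}=2\pi,\qquad h''+h=h^{-3},\qquad P(h^3)=9h^{-5}.
$$
\end{lemma}

\begin{proof}
Let $h=h_{p,s}$ and write $z=z_{p,s}=he^{i\phi}$. Then
$h^2\phi'=\operatorname{Im}(\bar zz')=1$. Since $z$ goes from $p$ to $-p$
through the upper half plane as $\theta$ runs over $[0,\pi]$, we have
$\int_0^\pi h^{-2}d\theta=\pi$. This gives the first identity. The second is
the real part of $e^{-i\phi}(z''+z)=0$. It shows that $C=h'^2+h^2+h^{-2}$ is
constant. Eliminating $h''$ and $h'^2$ by these two relations, we find
$$
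(h^3)''+9h^3=6Ch-3h^{-1},\qquad (h^{-1})''+h^{-1}=2Ch^{-3}-3h^{-5}.
$$
Hence $P(h^3)=6Ch^{-3}-3(2Ch^{-3}-3h^{-5})=9h^{-5}$.
\end{proof}

\section{A Linear Inequality on Half Circles}

For a complex valued function $f=\sum_kc_ke^{ik\theta}$ in $H^1(S^1)$ or
$H^2(S^1)$ respectively, define
\begin{align*}
E_1(f)&=\int(|f'|^2-|f|^2)=2\pi\sum_k(k^2-1)|c_k|^2,\\
E_2(f)&=\int(|f''|^2-10|f'|^2+9|f|^2)=2\pi\sum_k(k^2-1)(k^2-9)|c_k|^2 .
\end{align*}
In both sums the weights are nonnegative at all odd $k$. This gives the
following form of Wirtinger's inequality.

\begin{proposition}\label{wirt}
Let $m\in\{1,2\}$, and let $f\in H^m(S^1)$ satisfy $f^{(j)}(\pi)=-f^{(j)}(0)$
for $0\le j<m$. Then $E_m(f)\ge0$. If $m=1$ and $E_1(f)=0$, then on each of
$[0,\pi]$ and $[\pi,2\pi]$ the function $f$ is a complex linear combination of
$\cos\theta$ and $\sin\theta$.
\end{proposition}

\begin{proof}
Extend $f|_{[0,\pi]}$ and $f|_{[\pi,2\pi]}$ to functions $f_1$ and $f_2$ with
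$f_l(\theta+\pi)=-f_l(\theta)$. By hypothesis the derivatives of order less than
$m$ match at $0$ and $\pi$, so $f_l\in H^m(S^1)$. Only odd frequencies occur in
$f_l$. Therefore
$$
2E_m(f)=E_m(f_1)+E_m(f_2)\ge0 .
$$
If $E_1(f)=0$, only the frequencies $\pm1$ can occur in $f_1$ and $f_2$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We first give the two half circles the same length.

\begin{lemma}\label{bal}
For every positive $u\in H^1(S^1)$ there is $t\in{\bf R}$ such that
$v=u+t\sin\theta$ is positive and
$\int_0^\pi v^{-2}d\theta=\int_\pi^{2\pi}v^{-2}d\theta$.
\end{lemma}

\begin{proof}
The function $v_t=u+t\sin\theta$ is positive for $t$ in a bounded open interval
$(t_-,t_+)$ containing $0$. On this interval
$$
D(t)=\int_0^\pi v_t^{-2}d\theta-\int_\pi^{2\pi}v_t^{-2}d\theta
$$
is continuous. The function $v_{t_-}$ has a zero $\theta_0$, which lies in
$(0,\pi)$ because $t_-<0$. By the Cauchy-Schwarz inequality,
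$v_{t_-}^2(\theta)\le\|v_{t_-}'\|_{L^2}^2|\theta-\theta_0|$. So the first
integral tends to $+\infty$ as $t\downarrow t_-$, by monotone convergence,
while the second decreases. Thus $D(t)\to+\infty$. In the same way
$D(t)\to-\infty$ as $t\uparrow t_+$. Hence $D$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The statement is invariant under rotations and under multiplication of $u$ by a
positive constant. The continuous function $u(\theta+\pi)-u(\theta)$ takes
opposite values at $0$ and $\pi$, so it has a zero. We may therefore assume that
$u(0)=u(\pi)$. Take $v=u+t\sin\theta$ from Lemma \ref{bal}, and multiply $u$
and $v$ by a constant so that both integrals in that lemma equal $\pi$. Set
$$
\phi(\theta)=\int_0^\theta v^{-2}(\xi)\,d\xi,\qquad f=ve^{i\phi}.
$$
We have $\phi(\pi)=\pi$, $\phi(2\pi)=2\pi$ and $v(\pi)=v(0)$. Thus
$f\in H^1(S^1)$ and $f(\pi)=-f(0)$. Also $|f'|^2=v'^2+v^{-2}$, and
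$E_1(v)=E_1(u)$ since $E_1$ does not involve the frequencies $\pm1$.
Proposition \ref{wirt} gives
\begin{equation}\label{A}
0\le E_1(f)=E_1(u)+2\pi .
\end{equation}
On the other hand, by the convexity of $x\mapsto x^{-2}$ and (\ref{orth}),
\begin{equation}\label{B}
2\pi=\int v^{-2}\ge\int(u^{-2}-2tu^{-3}\sin\theta)=\int u^{-2}.
\end{equation}
Consequently $E_1(u)\int u^{-2}\ge-2\pi\int u^{-2}\ge-4\pi^2$, which is the
desired inequality.

Suppose that equality holds. Then it holds in both (\ref{A}) and (\ref{B}).
Strict convexity in (\ref{B}) forces $t=0$, so $u=|f|$. Let $p=f(0)=f(2\pi)>0$.
By Proposition \ref{wirt}, on each half circle $f=p\cos\theta+B\sin\theta$ for
some $B\in{\bf C}$, and
$p\operatorname{Im}B=\operatorname{Im}(\bar ff')=v^2\phi'=1$. Hence there are
$s_1,s_2\in{\bf R}$ such that $u=h_{p,s_1}$ on $[0,\pi]$ and $u=h_{p,s_2}$ on
$[\pi,2\pi]$. For $h\in\mathcal E$, Lemma \ref{id} gives
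$h^{-3}\cos\theta=(h'\cos\theta+h\sin\theta)'$. Integrating over the two halves
and using (\ref{orth}) and (\ref{jet}), we obtain
$$
0=\int u^{-3}\cos\theta=-2s_1+2s_2 .
$$
So $u=h_{p,s_1}\in\mathcal E$.

Conversely, each $h\in\mathcal E$ satisfies (\ref{orth}) because it is
$\pi$-periodic. By Lemma \ref{id}, $E_1(h)=-\int h(h''+h)=-\int h^{-2}=-2\pi$,
so equality holds for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $U(\theta)=u(2\theta)$ is $\pi$-periodic and hence satisfies
(\ref{orth}). Moreover $E_1(U)=4\int(u'^2-\frac14u^2)$ and
$\int U^{-2}=\int u^{-2}$. The inequality and its equality cases follow from
Theorem \ref{thm1} applied to $U$.
\end{proof}

\begin{remark}
The inequality of \cite[Theorem 1]{CHLYZ} follows as well. The proof of
{\rm(\ref{A})} did not use {\rm(\ref{orth})}. It shows that every positive
$u\in H^1(S^1)$ has a positive modification $v=u+t\sin(\theta-\theta_1)$ with
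$-E_1(u)\int v^{-2}\le4\pi^2$. Let $F\ge0$ be integrable and orthogonal to
$\cos\theta$ and $\sin\theta$. Then $\int Fv=\int Fu$, and H\"older's inequality
gives $(\int F^{2/3})^3\le(\int Fu)^2\int v^{-2}$. Therefore
$$
\Big(\int F^{2/3}\Big)^3\int(u^2-u'^2)\le4\pi^2\Big(\int Fu\Big)^2 .
$$
For $u\ge0$, apply this to $u+\epsilon$ and let $\epsilon\to0$.
\end{remark}

\section{The fourth order inequalities}

Let $u\in H^2(S^1)$ be positive. Define $p>0$ and $s\in{\bf R}$ by
$$
2p^3=u(0)+u(\pi),\qquad 6p^2s=u'(0)+u'(\pi),
$$
and put $h=h_{p,s}$ and $w=u-h^3$. By (\ref{jet}) and the $\pi$-periodicity of
$h$, we have $w(\pi)=-w(0)$ and $w'(\pi)=-w'(0)$. So Proposition \ref{wirt}
gives
\begin{equation}\label{C}
E_2(w)\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
By homogeneity we may assume that $\int u^{-2/3}=2\pi$. We must then show that
$E_2(u)\ge18\pi$. Take $h$ and $w$ as above. Expanding the quadratic form,
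integrating by parts and using Lemma \ref{id}, we have
\begin{equation}\label{D}
\begin{split}
E_2(u)&=E_2(w)+2\int wP(h^3)+\int h^3P(h^3)\\
&=E_2(w)+18\int h^{-5}w+18\pi .
\end{split}
\end{equation}
The strictly convex function $x^{-2/3}$ lies above its tangent line at $x=h^3$,
that is,
$$
u^{-2/3}\ge h^{-2}-\frac23h^{-5}w,
$$
with equality only where $w=0$. Both $u^{-2/3}$ and $h^{-2}$ have integral
$2\pi$. Hence $\int h^{-5}w\ge0$, with equality only if $w\equiv0$. Together
with (\ref{C}) and (\ref{D}), this shows that $E_2(u)\ge18\pi$, and that
equality forces $u=h^3$.

Conversely, let $h\in\mathcal E$. Lemma \ref{id} gives $\int(h^3)^{-2/3}=2\pi$
and $E_2(h^3)=9\int h^{-2}=18\pi$, so equality holds for $u=ch^3$. The same
lemma gives $\frac19u^{5/3}Pu=c^{8/3}$. Finally, (\ref{orth3}) holds because $u$
is $\pi$-periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $U(\theta)=u(2\theta)$ we have
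$$
E_2(U)=16\int\Big(u''^2-\frac52u'^2+\frac9{16}u^2\Big),\qquad
\int U^{-2/3}=\int u^{-2/3}.
$$
The inequality and its equality cases follow from Theorem \ref{thm3} applied
to $U$.
\end{proof}

\begin{remark}
Inequality {\rm(\ref{C})} also identifies all steady states of the two fourth
order flows, which in \cite{NZ1,NZ3} is done by means of \cite{Li}. Let $u>0$ be
smooth with $Pu=\tau u^{-5/3}$ for a constant $\tau$. Integration gives
$9\int u=\tau\int u^{-5/3}$, so $\tau>0$, and after multiplying $u$ by a
constant we may take $\tau=9$. With $h$ and $w$ as above,
$$
0\le E_2(w)=\int wPw=9\int(u-h^3)\big(u^{-5/3}-(h^3)^{-5/3}\big).
$$
The last integrand is negative wherever $u\ne h^3$, so $u=h^3$. Thus the metrics
of constant symmetric $Q$-curvature are exactly the constant multiples of
$h^{-4}g_s$ with $h\in\mathcal E$. Passing to $u(2\theta)$ gives the
corresponding statement for the $Q$-curvature.
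\end{remark}

\end{document}
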